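\documentclass[12pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\scat}{\mathrm{sCat}}
\newcommand{\st}{\operatorname{St}}
\newcommand{\Ner}{\operatorname{Ner}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fac}{\mathsf{F}}
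\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title[Strictification of $(\infty,n)$-categories]{Strictification of $(\infty,n)$-categories is comonadic exactly when $n\le 1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $0\le n\le m\le\infty$ for which the strictification functor from weak $(m,n)$-categories to strict $(m,n)$-categories is comonadic: this happens precisely when $m\le 2$, or when $m=\infty$ and $n\le 1$. This answers a question of Strong, who treated $\infty$-groupoids. The main positive result is that $(\infty,1)$-categories are equivalent to coalgebras in strict $(\infty,1)$-categories. In the other direction, we construct infinitely many inequivalent $(\infty,2)$-categories whose strictifications are equivalent as coalgebras. These disprove, for every $n\ge 2$, the conjecture of Henry and Loubaton that strictification is conservative.
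\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Homology replaces a space by an algebraic object, and it is natural to ask what must be added to that object in order to get the space back. In higher category theory the role of homology is played by \emph{strictification}, the universal way of forcing the axioms of a weak higher category to hold as equations.

\begin{definition}
Let $0\le n\le m\le\infty$. A \textbf{strict $(m,n)$-category} is a strict $\omega$-category in which the cells of dimension greater than $n$ are strictly invertible and the cells of dimension greater than $m$ are identities.
\end{definition}

Write $\C_{m,n}$ and $\D_{m,n}$ for the quasicategories of weak and of strict $(m,n)$-categories. Strictification is the left adjoint in an adjunction
$$L_{m,n}:\C_{m,n}\rightleftarrows\D_{m,n}:R_{m,n},$$
which we recall in Section \ref{sec:background}. Strong \cite{Strong24} showed that $L_{\infty,0}$ is comonadic, so that a homotopy type is the same thing as a strict $\omega$-groupoid with a coalgebra structure. He asked whether the same holds for $(\infty,n)$-categories, and more generally for $(m,n)$-categories. The goal of this paper is to answer this question for all $m$ and $n$. Our positive result is:

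\begin{theorem}
Strictification induces an equivalence between the quasicategory of $(\infty,1)$-categories and the quasicategory of coalgebras for the comonad $L_{\infty,1}R_{\infty,1}$. In particular, every $(\infty,1)$-category is the totalization of its canonical cosimplicial resolution by strict ones.
\end{theorem}

One dimension higher, the coalgebra no longer determines the object.

\begin{theorem}
Let $2\le n\le\infty$. There are infinitely many pairwise inequivalent weak $(3,2)$-categories whose images under $L_{\infty,n}$ are equivalent as coalgebras. Moreover, $L_{\infty,n}$ inverts functors of arbitrarily high connectivity which are not equivalences.
\end{theorem}

The precise statements are Theorem \ref{thm:comonadic} and Corollary \ref{cor:counter}. Together with a short argument for finite $m$, they give the classification.

\begin{theorem}\label{thm:main}
For $0\le n\le m\le\infty$, the following are equivalent:
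\begin{enumerate}
\item $L_{m,n}$ is comonadic.
\item $L_{m,n}$ is conservative.
\item Either $m\le 2$, or $m=\infty$ and $n\le 1$.
\end{enumerate}
\end{theorem}

Apart from \cite{Strong24}, the closest earlier work is \cite{Strong25}, where Strong constructs $L_{\infty,1}$ and proves that it is conservative. Henry and Loubaton construct a strictification functor for every $n$, with values in strict $\omega$-categories whose cells above dimension $n$ are only weakly invertible. Following an earlier conjecture of Henry, they conjecture that it is always conservative \cite[Conjecture 1.1]{HL}. Our examples apply to their functor too, and disprove the conjecture for $2\le n\le\infty$. For simply connected spaces and chain complexes, convergence of the canonical resolution is due to Bousfield and Kan \cite{BK}, and comonadicity to Blomquist and Harper \cite{BlH}. From \cite{BlH} we take the idea of using Goodwillie's dual Blakers--Massey theorem to commute chains with a totalization; see also \cite{Bousfield}. The cohomology theory we use is a version of that of Dwyer, Kan and Smith \cite{DKS}, studied further in \cite{HNP}.

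The arguments for spaces do not transfer directly to $(\infty,1)$-categories, because strictification is not computed one mapping space at a time. Instead we bound the cosimplicial degrees in which the homotopy groups of a cobar resolution can live, by induction up the Postnikov tower. The inputs are a Hurewicz theorem and the fact that strictification preserves the homotopy $(2,1)$-category, and hence all local coefficient systems. For $n\ge2$ the analogous fact is false: the Eckmann--Hilton argument kills the loop obtained by braiding a $2$-cell with itself. Our counterexamples come from gluing a homology circle, such as a knot complement, along that loop.

\section{Technical background}\label{sec:background}

Limits and colimits are taken in quasicategories unless we are working in a named model category. For real $k$, ``$k$-connected'' means ``$\lceil k\rceil$-connected,'' and likewise for cartesian and cocartesian cubes. We write $X^\simeq$ for the maximal $\infty$-groupoid in $X$.

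\subsection{Strict and weak $(m,n)$-categories}
The category $\Str_{m,n}$ of strict $(m,n)$-categories carries the folk model structure, transferred from that on strict $\omega$-categories \cite{LMW,AM,AL}. Every object is fibrant, and the fibrations are the functors which lift equivalences in every dimension \cite{FHM}. For $n<\infty$ we let $\D_{m,n}$ be its underlying quasicategory. We let $\C_{m,n}$ be the quasicategory of $(\infty,n)$-categories whose spaces of $n$-cells with given boundary are $(m-n)$-truncated.

A strict $(\infty,n)$-category is an $n$-fold enriched category in $\omega$-groupoids. Replacing each $\omega$-groupoid by its nerve defines $R_{m,n}$. We check in Appendix \ref{app} that this functor has a left adjoint $L_{m,n}$. For $(m,n)=(\infty,0)$ and $(\infty,1)$ these are the adjunctions of \cite{Strong24} and \cite{Strong25}.

For every $n\le\infty$, Henry and Loubaton \cite{HL} show that the Street nerve is a right Quillen functor from $n$-marked strict $\omega$-categories, with their saturated inductive semi-model structure, to $n$-complicial sets. The latter model $(\infty,n)$-categories \cite{Loubaton}. For $m=n=\infty$ we take the resulting adjunction as the definition of $L_{m,n}\dashv R_{m,n}$.

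\subsection{Categories enriched in crossed complexes}
From now until Section \ref{sec:negative} we take $(m,n)=(\infty,1)$ and drop these subscripts. We put $T=RL$ and $K=LR$, with unit $\eta$ and counit $\varepsilon$.

We identify $\omega$-groupoids with crossed complexes, and use the following facts from \cite{BrH,BHS}. A crossed complex consists of a groupoid $C_1$ with object set $C_0$, a crossed module $\delta_2:C_2\to C_1$, and a chain complex
$$\cdots\to C_4\to C_3\to\ker\delta_2$$
of modules over its fundamental groupoid $C_1/\delta_2C_2$. The nerve functor $\Ner$ from crossed complexes to simplicial sets preserves and reflects fibrations and weak equivalences. The nerve has the same fundamental groupoid as the crossed complex, and its higher homotopy groups are the homology groups of the displayed complex. If $\Pi$ is the left adjoint of $\Ner$, then $\Pi\Delta^j$ is obtained from $\Pi\partial\Delta^j$ by freely adjoining one element of degree $j$ with prescribed boundary.

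Thus $\Str$ is the category of categories enriched in crossed complexes under the cartesian product. \emph{We index homotopy groups and cells by their dimension in the mapping objects.} For example, if $C\in\Str$ then $C_0$ is its set of morphisms. Applying $\Ner$ to the mapping objects gives a functor $U$ to simplicial categories which preserves and reflects fibrations and weak equivalences, for the model structure of \cite{Bergner}. The Quillen adjunction
$$\st:\scat\rightleftarrows\Str:U$$
of \cite{Strong25} presents $L\dashv R$.

On either side, let $h$ denote the functor which replaces each mapping object by its fundamental groupoid. It takes values in strict $(2,1)$-categories, which we regard as objects of both $\C$ and $\D$. The functors $h\circ\st$ and $h$ have the same right adjoint, so
\begin{equation}\label{eq:h}
hX\cong h\st X=hU\st X .
\end{equation}
Hence $h$ inverts $\eta$, and by the triangle identity it also inverts $\varepsilon$.

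\subsection{Modules}
Our coefficients are natural systems in the sense of Baues and Wirsching \cite{BW}, adapted to $(2,1)$-categories.

\begin{definition}
Let $P$ be a strict $(2,1)$-category. The category $\Fac P$ has as objects the morphisms of $P$. A map $f\to g$ is an isomorphism class of triples $(u,v,\alpha)$, where $u,v$ are morphisms of $P$ and $\alpha:ufv\Rightarrow g$. A \textbf{$P$-module} is a functor from $\Fac P$ to abelian groups.
\end{definition}

The $P$-modules form an abelian category with an injective cogenerator. The free module on a generator at $f$ is $\ZZ[\Fac P(f,-)]$. An equivalence of $(2,1)$-categories induces an equivalence on $\Fac$, and so on modules.

For $X\in\C$ and $t\ge2$, the groups $(\pi_tX)(f)=\pi_t(X(x,y),f)$ form an $hX$-module. Given $X\to Y$ and $t\ge3$, the relative homotopy groups of the mapping spaces form an $hX$-module $\pi_t(Y,X)$. For $k\ge2$ we call $X\to Y$ \textbf{$k$-connected} if it is essentially surjective and $k$-connected on all mapping spaces. Such a map is inverted by $h$. We use the same terminology in $\D$ by applying $R$.

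Let $\C_P\subset\C_{/P}$ and $\D_P\subset\D_{/P}$ be the full subcategories of objects whose structure map is inverted by $h$. On these, $\pi_t$ is a functor to $P$-modules. By \eqref{eq:h}, $L\dashv R$ induces an adjunction between $\C_P$ and $\D_P$.

\begin{lemma}\label{lem:structure}
An object $C\in\Str$ amounts to its part $C_{\le2}$ in degrees at most $2$, together with a chain complex of $hC$-modules $\cdots\to C_4\to C_3\to\ker\delta_2$. A morphism amounts to a morphism of the parts in degrees at most $2$, together with a compatible chain map.
\end{lemma}

\begin{proof}
The $(2,1)$-category $hC$ depends only on $C_{\le 2}$. In degree $t\ge3$, composition consists of homomorphisms $C_t(g)\times C_t(f)\to C_t(gf)$. Such a homomorphism is the same as a pair of whiskering homomorphisms $C_t(g)\to C_t(gf)\leftarrow C_t(f)$. Unitality, associativity and equivariance for $C_1\times C_1$ say exactly that these maps and the action of the fundamental groupoids define a functor on $\Fac hC$. The same applies to the abelian groups $\ker\delta_2$. Compatibility of composition with the boundaries says that the boundaries are module maps.
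\end{proof}

\section{Cosimplicial spaces of bounded degree}

For a cosimplicial object $M$ of an abelian category, let $N^sM\subset M^s$ be the intersection of the kernels of the codegeneracies $\sigma^0,\dots,\sigma^{s-1}$.

\begin{definition}
The \textbf{degree} $\deg M$ is the least $d\in\NN\cup\{\infty\}$ such that $N^sM=0$ for all $s>d$. The degree of a simplicial object is defined dually.
\end{definition}

Constant objects have degree $0$. Since $N^s$ is exact, the condition $\deg\le d$ passes to subobjects, quotients and extensions. It also passes to products, and is preserved by additive functors of either variance.

\subsection{From homotopy to cohomology}
The first lemma goes back to Dold and Puppe \cite{DP}.

\begin{lemma}\label{lem:poly}
Let $M,M'$ be cosimplicial abelian groups. Then $M\otimes M'$ and $\Tor(M,M')$ have degree at most $\deg M+\deg M'$. If $F$ is a functor on abelian groups whose cross effects of order greater than $r$ vanish, then $\deg F(M)\le r\deg M$.
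\end{lemma}

\begin{proof}
The Dold--Kan correspondence gives a decomposition $M^s=\bigoplus M_S$ over the subsets $S\subset\{0,\dots,s-1\}$, in which $M_S\cong N^{|S|}M$ and $\ker\sigma^i$ is the sum of the $M_S$ with $i\in S$. So $F(M^s)$ is a sum of cross effects $F(M_{S_1}|\cdots|M_{S_p})$ with $p\le r$, and $N^sF(M)$ is the sum of those for which $S_1,\dots,S_p$ cover $\{0,\dots,s-1\}$. These vanish if $s>r\deg M$. The same argument, with two subsets, applies to any biadditive functor.
\end{proof}

Given natural numbers $d=(d_a)_{a\ge2}$, put
$$d\langle q\rangle=\max\{d_{a_1}+\dots+d_{a_r}\ :\ r\ge0,\ a_i\ge2,\ a_1+\dots+a_r\le q\}.$$
The homotopy groups of a simply connected space do not depend on a basepoint, so the next statement makes sense for unpointed spaces.

\begin{lemma}\label{lem:serre}
Let $Y$ be a cosimplicial simply connected space with $\deg\pi_aY\le d_a$ for all $a\ge2$. Then $\deg H^q(Y;G)\le d\langle q\rangle$ for every abelian group $G$.
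\end{lemma}

\begin{proof}
By universal coefficients it suffices to bound the degree of integral homology. As $H_qY=H_q(\tau_{\le q}Y)$, we may argue for $\tau_{\le a}Y$ by induction on $a$.

The $r$th cross effect of $H_q(K(-,a))$ is the reduced $q$th homology of a smash product of $r$ spaces of the form $K(A,a)$, which vanishes if $ra>q$. So $H_q(K(\pi_aY,a))$ has degree at most $\lfloor q/a\rfloor d_a$. By Lemma \ref{lem:poly} and universal coefficients, the term
$$E^2_{p,q}=H_p\big(\tau_{\le a-1}Y;H_q(K(\pi_aY,a))\big)$$
of the Serre spectral sequence has degree at most $d\langle p\rangle+\lfloor q/a\rfloor d_a\le d\langle p+q\rangle$. The spectral sequence is natural, so the bound passes to its abutment.
\end{proof}

\subsection{Convergence}
Let $\Tot_s$ denote the limit over $\Delta_{\le s}$. It is also the limit of the punctured cube $S\mapsto Y^S=Y^{|S|-1}$, for $\emptyset\ne S\subset[s]$ \cite[6.7]{Sinha}. We will use the following result.

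\begin{theorem}[{\cite[Theorem 2.6]{Goodwillie}}]\label{thm:goodwillie}
Consider a cube of spaces indexed by the subsets of a nonempty finite set $J$. Suppose that for each nonempty $I\subset J$ the face $\{S: J\setminus I\subset S\subset J\}$ is $k(I)$-cartesian, where $k$ is monotone in $I$. Then the cube is $k$-cocartesian, where $k$ is the minimum of $|J|-1+\sum k(I_\alpha)$ over all partitions $\{I_\alpha\}$ of $J$ into nonempty sets.
\end{theorem}

\begin{lemma}\label{lem:converge}
Let $Y$ be a cosimplicial simply connected space with $\deg\pi_bY\le 2b/3-1$ for all $b\ge2$. Then for all $s\ge0$ the maps
$$\Tot Y\to\Tot_sY\qquad\text{and}\qquad\Sigma^\infty_+\Tot Y\to\Tot_s\Sigma^\infty_+Y$$
are $(s/2+2)$-connected. In particular, $\Tot Y$ is simply connected.
\end{lemma}

\begin{proof}
We first show that for $\emptyset\ne I\subsetneq[s]$ the cube $\{Y^S:[s]\setminus I\subset S\subset[s]\}$ is $(|I|+3)/2$-cartesian. Fix $v\in[s]\setminus I$. For $S\ni v$, the normalized chain complex of the simplex $\Delta^S$ splits, naturally in $S$, as the sum of $\ZZ v$ and the two-term complexes spanned by $S'$ and $\partial S'$ for $\{v\}\subsetneq S'\subset S$. By Dold--Kan, the value $M^S$ of a cosimplicial abelian group is the coend of this chain complex with the cochain complex $N^*M$. Therefore
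$$\pi_bY^S\cong\bigoplus_{\{v\}\subset S'\subset S}N^{|S'|-1}\pi_bY,$$
and the maps of the cube induce the inclusions of summands.

Choose a basepoint in the initial vertex of the cube and take fibres in one direction at a time. At each step the maps are injective on homotopy groups, so the homotopy groups of the fibres are the shifted cokernels. After using a set $I'\subset I$ of $r$ directions, the fibre at the vertex $S$ has
$$\pi_{b-r}\cong\bigoplus_{I'\cup\{v\}\subset S'\subset S\cup I'}N^{|S'|-1}\pi_bY .$$
Here $|S'|-1\ge r$, so this group vanishes unless $b\ge3(r+1)/2$, that is, unless $b-r\ge(r+3)/2$. Inductively all these fibres are simply connected, so one basepoint suffices at every step. Taking $I'=I$ proves the claim.

For $s\ge 1$, the map $\Tot_sY\to\Tot_{s-1}Y$ is a base change of the map from the initial vertex of the cube with $I=[s-1]$ to the limit of its other vertices. It is therefore $(s+3)/2$-connected. This gives the first assertion, and the case $s=0$ shows that $\Tot Y$ is simply connected.

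For $s\ge1$, complete the punctured cube $S\mapsto Y^S$ to a cartesian cube with initial vertex $\Tot_sY$. Apply Theorem \ref{thm:goodwillie} with $k([s])=\infty$ and $k(I)=\lceil(|I|+3)/2\rceil$ otherwise. The cube is $(s+(s+1)/2+3)$-cocartesian. The cofibre of $\Sigma^\infty_+\Tot_sY\to\Tot_s\Sigma^\infty_+Y$ is the $s$-fold desuspension of the suspension spectrum of its total cofibre, so this map is $(s+7)/2$-connected. For $s=0$ it is an equivalence. The second assertion now follows from the first.
\end{proof}

\section{The adjunction $L\dashv R$ satisfies a Hurewicz theorem}\label{sec:hurewicz}

\subsection{Attaching cells}
For a simplicial set $V$, let $[1](V)$ be the simplicial category freely generated by two objects $0,1$ and the mapping space $V$ from $0$ to $1$. A \textbf{$j$-cell} in $\scat$ is the map $[1](\partial\Delta^j)\to[1](\Delta^j)$, and a $j$-cell in $\Str$ is its image under $\st$. The first vertex of an attached cell $e$ determines a morphism $f_e:x_e\to y_e$.

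\begin{lemma}\label{lem:strictcells}
Let $C'$ be obtained from $C\in\Str$ by successively attaching cells of dimension at least $3$. Then $C'_{\le2}=C_{\le2}$. For $t\ge3$, the module $C'_t$ is the sum of $C_t$ and the free $hC$-module on the $t$-cells, and
$$\pi_t(C',C)\cong H_t(C'_*/C_*).$$
\end{lemma}

\begin{proof}
To attach a $t$-cell $e$ is to adjoin freely an element of degree $t$ at $f_e$ whose boundary is a given cycle. By Lemma \ref{lem:structure}, adding a free summand to $C_t$ has this universal property. The last statement follows by comparing the long exact sequences in homotopy and homology, using the map which sends a simplex of the nerve to its top-dimensional element.
\end{proof}

\begin{lemma}\label{lem:weakcells}
Let $X'$ be obtained from $X\in\C$ by attaching $j$-cells, where $j\ge3$. Then $X\to X'$ is $(j-1)$-connected, and $\pi_j(X',X)$ is the free $hX$-module on the cells.
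\end{lemma}

\begin{proof}
Model $X$ by a fibrant and cofibrant simplicial category and form the pushout in $\scat$. In each simplicial degree it is obtained by freely adjoining arrows. Let $F_r\subset X'(x,y)$ consist of the words containing at most $r$ new arrows, so that $F_0=X(x,y)$. Then $F_r$ is obtained from $F_{r-1}$ by attaching a product $V_r\times(\Delta^j)^r$ along $V_r\times\partial((\Delta^j)^r)$, and
$$V_1=\coprod_eX(y_e,y)\times X(x,x_e).$$
Hence $F_0\to F_1$ is $(j-1)$-connected and $F_1\to X'(x,y)$ is $(2j-1)$-connected.

Fix $f\in F_0$ and form universal covers based at $f$. The relative Hurewicz theorem and excision give
$$\pi_j(X',X)(f)\cong H_j(\widetilde F_1,\widetilde F_0)\cong H_0(\widetilde V_1),$$
where $\widetilde V_1$ is the pullback of $\widetilde F_0$ along $(u,v)\mapsto uf_ev$. The set of components of $\widetilde V_1$ is $\coprod_e\Fac hX(f_e,f)$. The generator indexed by $(u,v,\alpha)$ is the image of the class of $e$ under the action of $(u,v,\alpha)$, as required.
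\end{proof}

\begin{lemma}\label{lem:approx}
Let $X\to Y$ be a $k$-connected map in $\C$ or in $\D$, where $k\ge2$. Then $Y$ is the colimit of a sequence $X=X_{(k)}\to X_{(k+1)}\to\cdots$ in which $X_{(j)}$ is obtained from $X_{(j-1)}$ by attaching $j$-cells and $X_{(j)}\to Y$ is $j$-connected.
\end{lemma}

\begin{proof}
Given $X_{(j-1)}$, attach a cell for each element of $\pi_j(Y,X_{(j-1)})$. The map $X_{(j-1)}\to X_{(j)}$ is $(j-1)$-connected by the two previous lemmas, so the exact sequence of the triple shows that $X_{(j)}\to Y$ is $j$-connected. The map from the colimit to $Y$ is then essentially surjective and fully faithful.
\end{proof}

\subsection{The Hurewicz theorem}
The proof of the next result follows the classical cellular argument of J.~H.~C. Whitehead.

\begin{theorem}\label{thm:hurewicz}
Let $X\to Y$ be a $k$-connected map in $\C$, where $k\ge2$. Then $TX\to TY$ is $k$-connected, and
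$$\eta:\pi_t(Y,X)\to\pi_t(TY,TX)$$
is bijective for $t=k+1$ and surjective for $t=k+2$.
\end{theorem}

\begin{proof}
Choose a sequence as in Lemma \ref{lem:approx}. The functor $L$ carries it to a sequence of strict cell attachments, so $TX_{(j)}\to TY$ is $j$-connected for all $j\ge k$ by Lemma \ref{lem:strictcells}. We may therefore replace $Y$ by $X_{(k+2)}$. Put $X'=X_{(k+1)}$, and map the exact sequence
$$\pi_{k+2}(Y,X)\to\pi_{k+2}(Y,X')\to\pi_{k+1}(X',X)\to\pi_{k+1}(Y,X)\to0$$
by $\eta$ to the corresponding sequence for $(TY,TX',TX)$. On the two middle terms $\eta$ is an isomorphism, since both sides are free on the same cells. In the second sequence the first map is injective, since $\pi_{k+2}(TX',TX)=0$ by Lemma \ref{lem:strictcells}. Both claims follow.
\end{proof}

This recovers the main theorem of \cite{Strong25}.

\begin{corollary}[Strong]\label{cor:conservative}
The functor $L:\C\to\D$ is conservative.
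\end{corollary}

\begin{proof}
Suppose that $L$ inverts $X\to Y$. By \eqref{eq:h}, this is a map in $\C_P$ for $P=hY$. Theorem \ref{thm:hurewicz} gives $\pi_2X\cong\pi_3(P,X)\cong\pi_3(TP,TX)$, and likewise for $Y$. So $X\to Y$ is $2$-connected. By the same theorem and induction, it is $k$-connected for all $k$.
\end{proof}

We also need one statement below the range of Theorem \ref{thm:hurewicz}.

\begin{lemma}\label{lem:pi2}
For every $X\in\C$, the map $\eta:\pi_2X\to\pi_2TX$ is surjective.
\end{lemma}

\begin{proof}
Model $X$ by a simplicial category built from its set of objects by attaching cells in order of dimension, for instance a Dwyer--Kan free resolution. Let $X_{(1)}\subset X_{(2)}$ be its skeleta, and put $C=\st X_{(1)}$ and $C'=\st X_{(2)}$. By Lemma \ref{lem:strictcells}, $\pi_2C'\to\pi_2\st X$ is onto. So it suffices to show that $\pi_2X_{(2)}\to\pi_2C'$ is onto.

A subobject of a cell complex which contains all objects and all cells is the whole complex. Hence $C$ is trivial in degrees above $1$, and $C'$ is trivial in degrees above $2$. In particular $C\cong hX_{(1)}$ by \eqref{eq:h}. The functor $(-)_{\le1}$ preserves colimits: its right adjoint places the automorphism groups of each mapping groupoid in degree $2$. It inverts the $2$-cell, so $C'_{\le1}=C$. Thus $\pi_2(C',C)(f)=C'_2(f)$ and $\pi_2C'=\ker\delta_2$.

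Consider the images of the homomorphisms $\pi_2(X_{(2)},X_{(1)})(f)\to C'_2(f)$. They contain the $2$-cells. Since $C\cong hX_{(1)}$, they are stable under whiskering and under the action of $C_1$. Together with $C$ they therefore form a subobject of $C'$ containing all the cells, so these homomorphisms are onto. Finally, lift an element of $\ker\delta_2$ to $\pi_2(X_{(2)},X_{(1)})$. The boundary of the lift in $\pi_1X_{(1)}\cong\pi_1C$ is trivial, so the lift comes from $\pi_2X_{(2)}$.
\end{proof}

\subsection{Cohomology}
Fix a strict $(2,1)$-category $P$. A chain complex $M$ of $P$-modules in degrees at least $2$ defines an object $P\ltimes M\in\Str$ over $P$, which is $P$ in degrees at most $1$, is $M$ in higher degrees, and has trivial $\delta_2$. This construction takes surjections to fibrations and quasi-isomorphisms to weak equivalences.

For a module $A$, put $K_P(A,t)=P\ltimes A[t]$. When $t\ge3$, a path object for $K_P(A,t)$ over $P$ is given by
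\begin{equation}\label{eq:path}
P\ltimes\big(A\oplus A\xrightarrow{(1,-1)}A\big),
\end{equation}
with the complex placed in degrees $t$ and $t-1$. So the loop object of $K_P(A,t)$ at its zero section is $K_P(A,t-1)$, and these objects form a spectrum object of $\D_{/P}$.

For $C\in\D_{/P}$, let $\Gamma(C;A)$ be the spectrum with spaces $\Map_{/P}(C,K_P(A,t))$, and put $H^t(C;A)=\pi_{-t}\Gamma(C;A)$. Relative groups $H^t(C',C;A)$ are defined using the fibre of $\Gamma(C';A)\to\Gamma(C;A)$.

\begin{lemma}\label{lem:uct}
Let $C\to C'$ be a $2$-connected map in $\D_P$, and let $A$ be an injective $P$-module. For $t\ge3$ there is a natural isomorphism
$$H^t(C',C;A)\cong\Hom(\pi_t(C',C),A).$$
\end{lemma}

\begin{proof}
A class on the left is a map of pairs $(C',C)\to(K_P(A,t),P)$ over $P$. Applying $\pi_t$ defines a natural homomorphism to the right side. By Lemma \ref{lem:approx} we may assume that $C$ is cofibrant and that $C'$ is as in Lemma \ref{lem:strictcells}. By Lemma \ref{lem:structure}, maps $C'\to P\ltimes M$ over $P$ which are zero on $C$ are the same as chain maps $C'_*/C_*\to M$. Computing homotopy classes with \eqref{eq:path}, we find that $H^t(C',C;A)$ is the $t$th cohomology group of $\Hom(C'_*/C_*,A)$. Since $A$ is injective, evaluation identifies this with $\Hom(H_t(C'_*/C_*),A)$.
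\end{proof}

Next we express $\Gamma(LZ;A)$ through the ordinary cohomology of spaces. Let $\Delta_{/P}$ be the quasicategory of functors $\sigma:[k]\to P$. For $Z\in\C_{/P}$, put
$$Z_\sigma=\Map_{/P}([k],Z).$$
The functor $Z\mapsto Z_\sigma$ preserves limits. When $\sigma$ is a single object $x$ we write $Z_x$.

Suppose that $Z\in\C_P$. Then $Z_x$ is a fibre of $Z^\simeq\to P^\simeq=\tau_{\le2}Z^\simeq$. So it is $2$-connected, and
\begin{equation}\label{eq:objects}
\pi_bZ_x\cong(\pi_{b-1}Z)(\id_x)\qquad(b\ge3).
\end{equation}
If $\sigma$ has vertices $x_0,\dots,x_k$ and consecutive edges $f_1,\dots,f_k$, the Segal condition gives a fibre sequence
\begin{equation}\label{eq:segal}
\prod_{i=1}^kZ\langle f_i\rangle\to Z_\sigma\to\prod_{i=0}^kZ_{x_i},
\end{equation}
where $Z\langle f\rangle$ is the fibre over $f$ of the map from a mapping space of $Z$ to that of $P$. This fibre is simply connected, with homotopy groups $(\pi_bZ)(f)$. So $Z_\sigma$ is simply connected, and the long exact sequence of \eqref{eq:segal} is natural in $Z$ without any choice of basepoints.

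\begin{lemma}\label{lem:end}
For each $P$-module $A$ there is a fibre sequence of functors of $Z\in\C_{/P}$
$$\Gamma'(Z)\to\Gamma(LZ;A)\to\Gamma''(Z),$$
in which $\Gamma'$ is a limit of functors of the form $Z\mapsto(HG)^{Z_\sigma}$, and $\Gamma''$ is a limit of functors of the form $Z\mapsto(\Sigma HG)^{Z_x}$. Here $G$ ranges over abelian groups, $HG$ is the Eilenberg--Mac Lane spectrum, $\sigma\in\Delta_{/P}$, and $x$ is an object of $P$.
\end{lemma}

\begin{proof}
The quasicategory $\C$ embeds fully faithfully in simplicial spaces as the complete Segal spaces \cite{JT}. Hence $Z\mapsto(Z_\sigma)_\sigma$ embeds $\C_{/P}$ fully faithfully in presheaves on $\Delta_{/P}$. Let $E(\sigma)$ be the spectrum with spaces $(RK_P(A,t))_\sigma$. By adjunction, $\Gamma(LZ;A)$ is the end $\int_\sigma E(\sigma)^{Z_\sigma}$.

Let $E''$ be the right Kan extension of the restriction of $E$ to the full subcategory $P^\simeq\subset\Delta_{/P}$, so that $E''(\sigma)=\prod_iE(x_i)$. Let $E'$ be the fibre of $E\to E''$. By \eqref{eq:objects} and \eqref{eq:segal},
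$$E(x)\simeq\Sigma HA(\id_x),\qquad E'(\sigma)\simeq\prod_iHA(f_i).$$
Take $\Gamma'(Z)=\int_\sigma E'(\sigma)^{Z_\sigma}$, which is a limit over the twisted arrow category of $\Delta_{/P}$, and take
$$\Gamma''(Z)=\int_\sigma E''(\sigma)^{Z_\sigma}\simeq\lim_{x\in P^\simeq}E(x)^{Z_x}.$$
These have the required form.
\end{proof}

\section{Strictification of $(\infty,1)$-categories is comonadic}\label{sec:positive}

\subsection{A vanishing line for cobar resolutions}
We begin with the analogue of Lemma \ref{lem:serre} for the monad $T$.

\begin{proposition}\label{prop:degree}
Let $Z^\bullet$ be a cosimplicial object of $\C_P$ with $\deg\pi_aZ^\bullet\le d_a$ for all $a\ge2$. Then $\deg\pi_tTZ^\bullet\le d\langle t\rangle$ for all $t\ge2$.
\end{proposition}

\begin{proof}
Let $A$ be an injective cogenerator. It suffices to bound the degree of the simplicial group $\Hom(\pi_tTZ^\bullet,A)$. By Lemma \ref{lem:uct} applied to $LZ^\bullet\to P$, this group is the middle term of an exact sequence
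$$H^t(LZ^\bullet;A)\to H^{t+1}(P,LZ^\bullet;A)\to H^{t+1}(P;A).$$
The last term is constant, so it suffices to bound the degree of the first.

Apply the Bousfield--Kan spectral sequence to the two limits in Lemma \ref{lem:end}. The spectra involved have no homotopy above degree $1$, so only finitely many filtration degrees contribute to each homotopy group. We obtain a finite natural filtration of $H^t(LZ;A)$ whose layers are subquotients of products of groups
$$H^q(Z_\sigma;G)\quad\text{or}\quad H^{q+1}(Z_x;G),\qquad q\le t.$$

Put $d_1=0$. By \eqref{eq:objects} and \eqref{eq:segal},
$$\deg\pi_bZ^\bullet_\sigma\le d'_b:=\max(d_b,d_{b-1}),\qquad\deg\pi_bZ^\bullet_x\le d''_b:=d_{b-1}.$$
From the definitions, $d'\langle t\rangle\le d\langle t\rangle$ and $d''\langle t+1\rangle\le d\langle t\rangle$. By Lemma \ref{lem:serre}, every layer has degree at most $d\langle t\rangle$.
\end{proof}

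We recall the formalism of comonads on quasicategories, dualized from \cite[Section 7]{RV}; see also \cite[Section 4.7.3]{HA}. A $K$-coalgebra $C$ has a \textbf{cobar resolution} $X^\bullet$ in $\C$, with $X^s=RK^sC$. Its codegeneracies $X^{s+1}\to X^s$ are $\sigma^i=RK^i\varepsilon K^{s-i}$. Thus
\begin{equation}\label{eq:cobar}
X^{s+1}=TX^s,\qquad\sigma^{i+1}\simeq T\sigma^i,\qquad\sigma^0\circ\eta\simeq\id .
\end{equation}
The coaugmented cosimplicial object $C\to LX^\bullet$ is split. The comparison functor from $\C$ to $K$-coalgebras has right adjoint $C\mapsto\Tot X^\bullet$, and the counit of this adjunction is the map
\begin{equation}\label{eq:counit}
L\Tot X^\bullet\to\Tot LX^\bullet\simeq C.
\end{equation}

Put $P=hC$. In the category indexing split coaugmented cosimplicial objects, the object $[-1]$ is terminal. So the whole split diagram lies over $C$, by iterated counits, and hence lies in $\D_P$. By adjunction, $X^\bullet$ is a cosimplicial object of $\C_P$.

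\begin{theorem}\label{thm:vanishing}
The cobar resolution of any $K$-coalgebra satisfies
$$\deg\pi_tX^\bullet\le 2t/3-1\qquad\text{for all }t\ge2.$$
\end{theorem}

\begin{proof}
By Lemma \ref{lem:pi2} and \eqref{eq:cobar}, $\sigma^0$ is injective on $\pi_2$. So $\deg\pi_2X^\bullet=0$. Now let $t\ge3$, and assume the result below $t$. Let $Z^\bullet$ be obtained from $X^\bullet$ by applying $\tau_{\le t-2}$ to all mapping spaces. It is again a cosimplicial object of $\C_P$. We claim that
\begin{equation}\label{eq:step}
\deg\pi_tX^\bullet\le1+\deg\pi_tTZ^\bullet .
\end{equation}

The map $X^s\to Z^s$ is $(t-1)$-connected. By Theorem \ref{thm:hurewicz}, the map
$$\pi_tX^s\cong\pi_{t+1}(Z^s,X^s)\to\pi_{t+1}(TZ^s,TX^s)$$
is onto. Hence the sequence
$$\pi_tX^s\xrightarrow{\ \eta\ }\pi_tTX^s\to\pi_tTZ^s$$
is exact. Suppose that $s>\deg\pi_tTZ^\bullet$, and let $\alpha$ be an element of $\pi_tX^{s+1}=\pi_tTX^s$ killed by all codegeneracies. Since $\sigma^{i+1}\simeq T\sigma^i$, its image in $\pi_tTZ^s$ lies in $N^s\pi_tTZ^\bullet=0$. So $\alpha=\eta\beta$ for some $\beta$, and $\beta=\sigma^0\alpha=0$. This proves \eqref{eq:step}.

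Now apply Proposition \ref{prop:degree} to $Z^\bullet$, with $d_a=\lfloor2a/3-1\rfloor$ for $2\le a\le t-2$ and $d_a=0$ for $a>t-2$. Consider a sum $d_{a_1}+\dots+d_{a_r}$ with $\sum a_i\le t$. Discarding zero terms, we may assume that every $a_i\le t-2$.
\begin{itemize}
\item If $r=0$, the sum is $0\le2t/3-2$.
\item If $r=1$, it is at most $2(t-2)/3-1\le2t/3-2$.
\item If $r\ge2$, it is at most $2t/3-r\le2t/3-2$.
\end{itemize}
So $\deg\pi_tTZ^\bullet\le2t/3-2$, and \eqref{eq:step} completes the induction.
\end{proof}

\subsection{Comonadicity}

\begin{theorem}\label{thm:comonadic}
The functor $L=L_{\infty,1}$ is comonadic. For every $(\infty,1)$-category $X$ the map $X\to\Tot T^{\bullet+1}X$ is an equivalence, and $X\to\Tot_sT^{\bullet+1}X$ is $(s/2+2)$-connected for all $s\ge 0$.
\end{theorem}

\begin{proof}
Let $C$ be a $K$-coalgebra, with $P=hC$ and cobar resolution $X^\bullet$, and put $X=\Tot X^\bullet$. Since $\Delta$ is weakly contractible, this is also the limit in $\C_{/P}$. We will show that \eqref{eq:counit} is an equivalence.

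\emph{The counit is $2$-connected.} By Theorem \ref{thm:vanishing}, \eqref{eq:objects} and \eqref{eq:segal}, each cosimplicial space $X^\bullet_\sigma$ satisfies the hypothesis of Lemma \ref{lem:converge}, and its totalization is $X_\sigma$. Taking $\sigma$ to be an object shows that $X\to P$ and the maps $X\to\Tot_sX^\bullet$ are essentially surjective.

Each mapping space of $X$ is a totalization of mapping spaces of $X^\bullet$. Its fibre over a morphism $f$ of $P$ is therefore the totalization of a cosimplicial simply connected space with homotopy groups $(\pi_bX^\bullet)(f)$. Lemma \ref{lem:converge} applies to this as well. We conclude that $X\in\C_P$ and that $X\to\Tot_sX^\bullet$ is $(s/2+2)$-connected.

In particular $X\to X^0$ is $2$-connected, and by Theorem \ref{thm:hurewicz} so is $LX\to LX^0=KC$. The map $\varepsilon:KC\to C$ is $2$-connected, because it has a section and is inverted by $h$. The counit \eqref{eq:counit} is the composite of these two maps.

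\emph{The counit induces an isomorphism in cohomology.} For a functor $F$ from $\C_{/P}^{\mathrm{op}}$ to spectra, let $\Phi_s(F)$ be the fibre of
$$\colim_{\Delta_{\le s}^{\mathrm{op}}}F(X^\bullet)\to F(X).$$
The colimit can be computed over a punctured cube, and finite colimits of spectra commute with all limits. So $\Phi_s$ preserves limits in $F$.

Suppose that $F(Z)=E^{Z_\sigma}$, where $E$ is $HG$ or $\Sigma HG$. Then $\Phi_s(F)$ is the spectrum of maps into $E$ from the cofibre of $\Sigma^\infty_+X_\sigma\to\Tot_s\Sigma^\infty_+X^\bullet_\sigma$. By Lemma \ref{lem:converge}, its homotopy groups vanish in degrees at least $-s/2$. This condition is stable under limits and extensions. By Lemma \ref{lem:end}, it therefore also holds for $F(Z)=\Gamma(LZ;A)$, for any $P$-module $A$. Passing to the colimit over $s$, we find that the composite
$$\colim_{\Delta^{\mathrm{op}}}\Gamma(LX^\bullet;A)\to\Gamma(C;A)\to\Gamma(LX;A)$$
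is an equivalence. The first map is an equivalence because $C\to LX^\bullet$ is split over $P$. So $H^*(C,LX;A)=0$.

\emph{Conclusion.} Take $A$ to be an injective cogenerator. Lemma \ref{lem:uct} gives $\pi_t(C,LX)=0$ for all $t\ge3$, so \eqref{eq:counit} is an equivalence. The comparison functor is conservative by Corollary \ref{cor:conservative}. By the triangle identity, the unit of the comparison adjunction is then an equivalence too, and $L$ is comonadic.

Finally, for any $X\in\C$ the cobar resolution of the coalgebra $LX$ is $T^{\bullet+1}X$, and the unit is the map $X\to\Tot T^{\bullet+1}X$. The connectivity estimate was obtained in the first step.
\end{proof}

\begin{remark}\label{rem:zero}
In \cite{Strong24}, comonadicity of $L_{\infty,0}$ is deduced from conservativity and the convergence of $T^{\bullet+1}X$. For a general adjunction these give only full faithfulness of the comparison functor. In the dual setting, the forgetful functor from torsion-free abelian groups to sets has both properties and is not monadic. This is why we have worked with arbitrary coalgebras.

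Our argument also supplies essential surjectivity for $L_{\infty,0}$. In Sections \ref{sec:hurewicz} and \ref{sec:positive}, replace $\st\dashv U$ by $\Pi\dashv\Ner$. Then $h$ is the fundamental groupoid, modules are local systems, and cells are ordinary cells. The spaces $Z_\sigma$ are replaced by the fibres $Z\langle x\rangle$ of $Z\to P$, and Lemma \ref{lem:end} by the formula $\Gamma(LZ;A)\simeq\lim_{x\in P}HA(x)^{Z\langle x\rangle}$, with no term $\Gamma''$. The proofs are otherwise unchanged.
\end{remark}

\section{Strictification is not conservative in higher dimensions}\label{sec:negative}

\subsection{Self-braidings}
Let $M$ be an $E_2$-space and $a\in M$. The \textbf{self-braiding} of $a$ is the loop
$$\beta_a:S^1\simeq E_2(2)/\Sigma_2\to M$$
obtained by evaluating the binary operations at $(a,a)$. It is preserved by $E_2$-maps.

For an object $z$ of an $(\infty,n)$-category $X$, let $\End^k_zX$ be the $E_k$-space of $k$-cells from the identity $(k-1)$-cell of $z$ to itself. Its invertible components form $\Omega^k_z(X^\simeq)$. The next lemma is the only property of strict categories that we need.

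\begin{lemma}\label{lem:EH}
Let $C\in\D_{\infty,n}$ with $n<\infty$, and let $k\ge2$. Then every self-braiding in $\End^k_z(R_{\infty,n}C)$ is nullhomotopic. For $k=2$ the same holds for the right adjoint of Henry and Loubaton, for all $2\le n\le\infty$.
\end{lemma}

\begin{proof}
Up to equivalence, $z$ is an object of $C$, and a point of $\End^k_z$ is a strict $k$-cell $a$ whose source and target are the identity of $z$. By the Eckmann--Hilton argument, $a$ is the image of the generator under a strict functor $B^k\NN\to C$ if $k\le n$, or $B^k\ZZ\to C$ if $k>n$. So $\beta_a$ factors through the space $\End^k$ of the source of this functor, which is the discrete space $\NN$ or $\ZZ$.

In the setting of \cite{HL}, let $C$ be a fibrant marked $\omega$-category. A point of $\End^2_z$ is represented by a $2$-simplex of the Street nerve with degenerate boundary, that is, by a strict $2$-cell as above. The $2$-category $B^2\NN$, with only its identities marked, is fibrant because it has no other invertible cells. Its nerve is that of an ordinary $2$-category, with $\End^2=\NN$, so the same argument applies.
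\end{proof}

\subsection{The counterexamples}
Let $\mu:S^1\to W$ be a map to a connected space. We define an $E_2$-space
$$M_W=\coprod_{w\in\NN}M_W(w),\qquad M_W(2)=W,\qquad M_W(w)=*\ \text{ for }w\ne2 .$$
We use the Fulton--MacPherson model of $E_2$, in which $E_2(0)=E_2(1)=*$ and $E_2(2)/\Sigma_2=S^1$. The weight $w$ is additive and the point of weight $0$ is the unit. The only operation left to specify is
$$E_2(2)\times_{\Sigma_2}M_W(1)^2\to M_W(2),$$
which we take to be $\mu$. Write $M=M_{S^1}$ for the case $\mu=\id$. Then $\mu$ induces an $E_2$-map $M\to M_W$. Let $F$ denote the free $E_2$-space functor.

\begin{lemma}\label{lem:pushout}
If the cofibre of $\mu$ is contractible, then the natural map
$$M':=M\sqcup_{F(S^1)}F(W)\to M_W$$
is an equivalence. Here the pushout is formed in $E_2$-spaces, using $S^1=M(2)$.
\end{lemma}

\begin{proof}
Grade $M'$ by its map to $M_W$. The pushout is the realization of the simplicial $E_2$-space $[p]\mapsto M\sqcup F((S^1)^{\sqcup p}\sqcup W)$, and realizations are computed on underlying spaces. For a space $V$ placed in weight $2$, the weight $2$ part of the coproduct $M\sqcup F(V)$ is the disjoint union of $M(2)$ and $V$. Indeed, this is clear if $M$ is replaced by a free algebra on generators of positive weight, and $M$ is a realization of such algebras because $M(0)=*$. So $M'(2)\simeq M(2)\sqcup_{S^1}W=W$. It remains to show that $M'(w)$ is contractible for $w\ne2$.

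The integral chains functor is a symmetric monoidal left adjoint. It therefore preserves free $E_2$-algebras and pushouts of $E_2$-algebras. Since $\mu$ is a homology equivalence, so is $M\to M'$. Thus $M'(w)$ is acyclic for $w\ne2$.

To compute fundamental groups, we identify $1$-truncated $E_2$-spaces with braided monoidal groupoids. We have a braided monoidal functor $\varphi:\tau_{\le1}M\to\tau_{\le1}M'$ and a compatible homomorphism $\rho:\pi_1W\to\operatorname{Aut}(\varphi(2))$. For $w\ge1$, the homomorphisms
$$g\mapsto\rho(g)\otimes\id_{\varphi(w)}\qquad\text{and}\qquad g\mapsto\id_{\varphi(w)}\otimes\rho(g)$$
kill the class of $\mu$, since $M(w+2)$ is a point. That class normally generates $\pi_1W$, since the cofibre of $\mu$ is simply connected. So both homomorphisms are trivial.

It follows that $\rho$ extends $\varphi$ to a braided monoidal functor $\tau_{\le1}M_W\to\tau_{\le1}M'$ with the same coherence isomorphisms: their naturality is what we have just checked, together with the unit axiom. By the universal property of $M'$, the composite $M'\to M_W\to\tau_{\le1}M'$ is the truncation map. So $\pi_1M'(w)\to\pi_1M_W(w)$ is injective. For $w\ne2$, the acyclic space $M'(w)$ is therefore simply connected, and hence contractible.
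\end{proof}

For $n\ge2$, the functor $\End^2$ from pointed $(\infty,n)$-categories to $E_2$-spaces has a fully faithful left adjoint $B^2$ \cite[Section 6.3]{GH}. Up to equivalence, the $(\infty,2)$-category $B^2M_W$ has one object and one morphism, and its space of $2$-cells is $M_W$.

\begin{theorem}\label{thm:negative}
Let $2\le n\le\infty$, and let $L$ be either $L_{\infty,n}$ or the strictification functor of Henry and Loubaton. If $\mu:S^1\to W$ has contractible cofibre, then $L$ inverts
$$B^2M\to B^2M_W .$$
This functor is an equivalence only if $\mu$ is.
\end{theorem}

\begin{proof}
The last statement follows by applying $\End^2$. For the first, let $R$ be the right adjoint of $L$. We must show that $\Map(B^2M_W,RC)\to\Map(B^2M,RC)$ is an equivalence for every $C$. Both sides lie over $(RC)^\simeq$. On the fibres over $z$, the map is
$$\Map_{E_2}(M_W,Q)\to\Map_{E_2}(M,Q),\qquad Q=\End^2_z(RC).$$
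By Lemma \ref{lem:pushout}, its fibre over $g$ is the space of extensions along $\mu$ of the restriction of $g$ to $M(2)=S^1$. This restriction is the self-braiding of the image of the point $M(1)$. By Lemma \ref{lem:EH} it is homotopic to a constant map. So the space of extensions is equivalent to the space of pointed maps from the cofibre of $\mu$ to $Q$, which is contractible.
\end{proof}

\begin{example}\label{ex:W}
One may take $W$ to be the complement of any knot in $S^3$, with $\mu$ a meridian. For examples of high connectivity, let $j\ge1$ and $\ell\ge2$. Let $W_{j,\ell}$ be the mapping torus of multiplication by $\ell$ on $K(\QQ,j)$, and let $\mu$ be the zero section.

Each nonzero reduced homology group of $K(\QQ,j)$ is a copy of $\QQ$, on which the monodromy acts by a positive power of $\ell$. By the Wang sequence, $\mu$ is a homology equivalence. Its cofibre is simply connected: this is clear for $j\ge2$, and for $j=1$ the fundamental group of the cofibre is $\QQ/(\ell-1)\QQ=0$. So the cofibre is contractible.
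\end{example}

\begin{corollary}\label{cor:counter}
Let $L$ be as in Theorem \ref{thm:negative}.
\begin{enumerate}
\item The weak $(3,2)$-categories $B^2M_{W_{1,\ell}}$, for $\ell\ge2$, are pairwise inequivalent, and their strictifications are equivalent as coalgebras.
\item For each $j\ge1$, the functor $B^2M\to B^2M_{W_{j,2}}$ is inverted by $L$ and induces an equivalence of homotopy $(j+1,2)$-categories, but is not an equivalence.
\end{enumerate}
In particular $L$ is not conservative, and \cite[Conjecture 1.1]{HL} is false for $2\le n\le\infty$.
\end{corollary}

\begin{proof}
The space $W_{1,\ell}$ is aspherical with fundamental group $\QQ\rtimes_\ell\ZZ$. The action of this group on its commutator subgroup $\QQ$ determines $\ell$, so the objects in (1) are inequivalent. A functor inverted by $L$ induces an equivalence of coalgebras, because the forgetful functor from coalgebras is conservative. For (2), the map $S^1\to W_{j,2}$ is an isomorphism on $\pi_i$ for $i<j$, but not for $i=j$.
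\end{proof}

\subsection{The classification}
For finite $m$ there is a simpler obstruction, which is already present for groupoids.

\begin{proposition}\label{prop:hopf}
If $3\le m<\infty$ and $0\le n\le m$, then $L_{m,n}$ is not conservative.
\end{proposition}

\begin{proof}
Let $\gamma:S^m\to S^{m-1}$ be the $(m-3)$-fold suspension of the Hopf map, and let $V$ be its cofibre. The map of $m$-types $\tau_{\le m}S^{m-1}\to\tau_{\le m}V$ is not an equivalence, since it kills $\gamma$. To see that $L_{m,n}$ inverts it, let $C\in\D_{m,n}$ and let $Y$ be the $m$-type $(R_{m,n}C)^\simeq$. We must show that $\Map(V,Y)\to\Map(S^{m-1},Y)$ is an equivalence.

The fibre over $g$ is the space of extensions of $g\gamma$ over the disc. The self-braiding of the identity in $\Omega^{m-1}S^{m-1}$ is classically $\pm\gamma$. So $g\gamma$ is, up to sign, the self-braiding of $g\in\Omega^{m-1}Y$, and it is null by Lemma \ref{lem:EH}. The fibre is therefore equivalent to $\Omega^{m+1}Y$, which is contractible.
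\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every comonadic functor is conservative, so (1) implies (2). By Corollary \ref{cor:counter} and Proposition \ref{prop:hopf}, (2) implies (3).

Assume (3). The case $(\infty,1)$ is Theorem \ref{thm:comonadic}. The case $(\infty,0)$ is the theorem of \cite{Strong24}; see Remark \ref{rem:zero}. For $m\le2$ it is classical that $R_{m,n}$ is an equivalence, so that $L_{m,n}$ is comonadic. This is immediate for $m\le1$, and for $(2,0)$ it is the fact that strict $2$-groupoids model $2$-types \cite{MS}. For $(2,1)$ and $(2,2)$, present the weak objects as categories enriched in Kan complexes or in quasicategories, respectively. Replacing each mapping object by its homotopy category then gives an inverse to $R_{m,n}$, up to natural weak equivalence.
\end{proof}

\section{Future Work}
\begin{itemize}
\item For $n\ge2$, Theorem \ref{thm:negative} gives a family of functors inverted by $L_{\infty,n}$. We do not know a description of all such functors, nor of the $(\infty,n)$-categories whose canonical resolution converges. The examples suggest a nilpotence condition on the action of the self-braidings.
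\item Our proof of Theorem \ref{thm:comonadic} uses crossed complexes, and hence strict inverses. We have not addressed whether the functor of Henry and Loubaton is comonadic for $n\le1$.
\item We have not determined whether the slope $2/3$ in Theorem \ref{thm:vanishing} is the best possible.
\end{itemize}

\appendix
\section{The strictification adjunction for finite $n$}\label{app}

We regard $\C_{\infty,n}$ as the quasicategory of complete $\infty$-categories enriched in $\C_{\infty,n-1}$ \cite{GH}. Let $R_0:\Str_{\infty,0}\to\C_{\infty,0}$ be the nerve. Suppose that $R_{n-1}$ has been defined and preserves products. Change of enrichment along $R_{n-1}$, followed by completion, defines $R_n:\Str_{\infty,n}\to\C_{\infty,n}$.

Every object of $R_nC$ is equivalent to an object of $C$, and $(R_nC)(x,y)\simeq R_{n-1}(C(x,y))$. By induction, a cell of $C$ is an equivalence if and only if it is one in $R_nC$. So $R_n$ inverts folk weak equivalences, and induces the functor $R_{\infty,n}$.

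\begin{proposition}
For $n<\infty$ and $n\le m\le\infty$, the functor $R_{m,n}$ has a left adjoint.
\end{proposition}

\begin{proof}
First let $m=\infty$. Both quasicategories are presentable. By the adjoint functor theorem \cite[Corollary 5.5.2.9]{HTT}, it suffices to show that $R_{\infty,n}$ preserves products, pullbacks and filtered colimits. All objects of $\Str_{\infty,n}$ are fibrant, and its weak equivalences are closed under filtered colimits. So these three constructions are computed by strict products, strict pullbacks along fibrations, and strict filtered colimits.

The nerve $R_0$ preserves all three. For $n\ge1$, mapping objects commute with these constructions on both sides, and a fibration induces fibrations on mapping objects. By induction, the three comparison functors are fully faithful. For products and filtered colimits they are clearly essentially surjective. Consider a pullback of $f:C\to E$ along a fibration $p:D\to E$. An object of $R_nC\times_{R_nE}R_nD$ is represented by objects $c$ and $d$ and an equivalence $pd\to fc$. Lifting this equivalence along $p$ gives an equivalent object of the strict pullback.

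For finite $m$, the inclusion $\Str_{m,n}\to\Str_{\infty,n}$ is right Quillen. So $L_{m,n}$ is the restriction of $L_{\infty,n}$ to the full subcategory $\C_{m,n}$, followed by the derived left adjoint of this inclusion.
\end{proof}

\end{document}
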